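\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\cal M}_+(K)}
\newcommand{\wto}{\rightharpoonup^*}
\newcommand{\Vt}{\tilde V_j}
\newcommand{\area}{\operatorname{area}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{Large $N$ asymptotics of classical charges:\\
A short proof by counting particles in balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Capet and Friesecke showed that the energy of $N$ classical electrons in the field
of hard-core nuclei Gamma-converges to an electrostatic energy, that low-energy
configurations converge to its unique minimizer, and that the nuclei are screened
in the limit. We give a short, self-contained proof of these theorems. It rests on
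the Fefferman--de la Llave formula, by which $1/|x-y|$ is the measure of the set of
balls containing both $x$ and $y$. The lower bound then reduces to Fatou's lemma
and uniqueness to the parallelogram law. A recovery sequence comes from a single
averaging step.
\end{abstract}

\section{Introduction}
The purpose of this paper is to give a simple explanation of screening in a
classical model of a molecule. Screening means that each nucleus collects about as
many electrons as it needs to be neutral, and that these spread evenly around it,
so that the atoms hardly feel one another. For point electrons and nuclei with hard
cores, this was proved in the limit of large nuclear charge by Capet and Friesecke
[CF09], by way of a continuum variational principle.

Our proof describes a charge distribution $\mu$ by the amounts of charge $\mu(B)$
which it places in the balls $B\subset\R^3$. For a suitable measure $dB$ on the set
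of balls,
\begin{itemize}
\item the Coulomb energy of $\mu$ is $\frac12\int\mu(B)^2\,dB$, and so is half the
square of a Hilbert norm;
\item the Coulomb energy of a set of unit charges is
$\frac12\int n(B)(n(B)-1)\,dB$, where $n(B)$ is the number of charges in $B$.
\end{itemize}
The infinite self-energy, which is what separates the particle problem from the
continuum problem, thus becomes the difference between $n^2$ and $n(n-1)$. In each
single ball this difference is negligible.

We now describe the model. Fix points $R_1,\dots,R_M\in\R^3$ and a radius $d>0$,
and put
$$
 K=\{x\in\R^3 : |x-R_\alpha|\ge d\text{ for all }\alpha\},\qquad
 S_\alpha=\{x\in\R^3: |x-R_\alpha|=d\}.
$$
Given nuclear charges $Z_\alpha>0$ with sum $Z$, a configuration
$X=(x_1,\dots,x_N)\in K^N$ has energy
$$
 V(X)=-\sum_{i=1}^N\sum_{\alpha=1}^M\frac{Z_\alpha}{|x_i-R_\alpha|}
      +\sum_{i<k}\frac1{|x_i-x_k|}\;\in\R\cup\{+\infty\}.
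$$
We consider any sequence of parameters along which
\begin{equation}\label{limit}
 N\to\infty,\qquad Z\to\infty,\qquad \frac NZ\to\lambda\in(0,\infty),\qquad
 \frac{Z_\alpha}Z\to z_\alpha .
\end{equation}
It is indexed by $j$, which we omit from $N$, $Z_\alpha$, $Z$ and $V$. Note that
$\sum_\alpha z_\alpha=1$. The cores are called {\it disjoint} if
$|R_\alpha-R_\beta|>2d$ for $\alpha\ne\beta$. The three theorems below are
Theorems 1.1--1.3 of [CF09].

\begin{theorem}[Screening]\label{screen}
Let the cores be disjoint, let $N=Z$, and let $X^j$ minimize $V$ on $K^N$. Write
$n_j(A)$ for the number of points of $X^j$ in a set $A$. In the limit (\ref{limit}):

a) $n_j(S_\alpha)/Z\to z_\alpha$. Hence $n_j(S_\alpha)/Z_\alpha\to1$ if $z_\alpha>0$.

b) If $A\subseteq S_\alpha$ is measurable and its boundary in $S_\alpha$ has zero
area, then
$$
 \frac{n_j(A)}N\to z_\alpha\,\frac{\area(A)}{\area(S_\alpha)} .
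$$

c) The energies satisfy
$$
 \frac{V(X^j)}{N^2}\to-\sum_\alpha\frac{z_\alpha^2}{2d}
 -\sum_{\alpha<\beta}\frac{z_\alpha z_\beta}{|R_\alpha-R_\beta|}.
$$
\end{theorem}
The proviso $z_\alpha>0$ in a) is tacit in [CF09]. It cannot be dropped: if
$Z_1=\frac12$ for all $j$, then $n_j(S_1)/Z_1$ is an even integer.

The other two theorems hold for every $\lambda$ and allow the cores to overlap.
Let $\M$ be the set of finite nonnegative Borel measures on $K$, which we also
regard as measures on $\R^3$. We write $\mu(f)=\int f\,d\mu$, and $\mu_j\wto\mu$ if
$\mu_j(f)\to\mu(f)$ for all $f$ in $C_0(K)$, the continuous functions on $K$
vanishing at infinity. Set
$$
 \mu_X=\frac1Z\sum_{i=1}^N\delta_{x_i},\qquad
 u(x)=\sum_\alpha\frac{z_\alpha}{|x-R_\alpha|},
$$
and define the continuum energy on $\M$ by
$$
 I(\mu)=-\mu(u)+\frac12\iint\frac{d\mu(x)\,d\mu(y)}{|x-y|}
 \quad\text{if }\mu(K)\le\lambda,\qquad I(\mu)=+\infty\quad\text{otherwise}.
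$$
Configurations $X^j\in K^N$ are {\it approximate minimizers} if
$V(X^j)-\inf_{K^N}V=o(Z^2)$. They always exist, because $V\ge-NZ/d$.

\begin{theorem}[Limit distribution]\label{main}
The functional $I$ has a unique minimizer $\mu_\lambda$. Every sequence of
approximate minimizers satisfies $\mu_{X^j}\wto\mu_\lambda$ and
$V(X^j)/Z^2\to I(\mu_\lambda)$.
\end{theorem}

Finally, put $\Vt(\mu)=V(X)/Z^2$ if $\mu=\mu_X$ for some $X\in K^N$, and
$\Vt(\mu)=+\infty$ for all other $\mu\in\M$.

\begin{theorem}[Gamma-convergence]\label{gamma}
In the limit (\ref{limit}), $\Vt$ Gamma-converges to $I$. That is, for every
$\mu\in\M$:

(i) if $\mu_j\in\M$ and $\mu_j\wto\mu$, then $\liminf\Vt(\mu_j)\ge I(\mu)$;

(ii) there are $\mu_j\in\M$ with $\mu_j\wto\mu$ and $\Vt(\mu_j)\to I(\mu)$.
\end{theorem}

Let us compare our argument with earlier ones. In [CF09], (i) is proved by
truncating the kernel, (ii) by a five-step construction with a mesh and a lattice,
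and uniqueness by mollification and the Fourier transform. Later Gamma-convergence
proofs for probability measures also divide space into cells; see
[Se15, Proposition 2.8] and [CPT25], where the points in the cells are chosen by
averaging. The shortest route we know of in the literature combines two papers.
Garc\'{\i}a-Zelada [GZ19, Sections 2 and 5], building on work of Dupuis, Laschos
and Ramanan, treats confined systems of unit mass without cells. He truncates the
kernel for the lower bound, and uses independent sampling and the law of large
numbers to show that the infima converge under every bounded continuous
perturbation. Strict convexity is supplied by [CGZ14, Lemma 3.1], through Gaussian
mixtures and Fourier analysis. For the present model one must in addition allow
charge to escape to infinity.

Here one elementary formula replaces both the truncation argument and the Fourier
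analysis. There is no cutoff to remove, no convergence of product measures to check
and no diagonal sequence to extract. No separate semicontinuity or existence proof
for $I$ is needed, and escaping charge requires no case distinction.

The ingredients have the following sources. The formula is due to Fefferman and de
la Llave [FL86]. Its proof by scaling, its connection with positive definiteness
and its use for pair sums can all be found in [HS02]. Bounding a minimal discrete
energy by its mean under a product measure is classical [La72], and adding a
continuous penalty before taking the mean is the idea of [GZ19], of which
Section~\ref{upper} is an explicit version. Completing the square in
(\ref{square}), Lemma~\ref{absorb}, and sending surplus charge to infinity are
ideas from [CF09]. What we add is the ball-by-ball proof of the lower bound, which
we have not seen elsewhere, and the resulting treatment of all three theorems in
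one Hilbert space. No result of the papers just cited is assumed.

The paper is organized as follows. Section 2 introduces the measure on balls and
solves the limit problem. Section 3 deduces Theorems \ref{main} and \ref{screen}
from Theorem \ref{gamma}, which is proved in Section 4.

\section{The limit energy as a squared distance}
Identify the open ball $B=B(c,r)$ with the point $(c,r)\in\R^3\times(0,\infty)$.
Let $a(r)$ be the volume of the intersection of two balls of radius $r$ whose
centres are at distance one, and define
$$
 dB=\kappa\,\frac{dc\,dr}{r^5},\qquad
 \frac1\kappa=\int_0^\infty a(r)\,\frac{dr}{r^5}.
$$
The last integral is positive and finite, since $a(r)=0$ for $r\le\frac12$ and
$0<a(r)\le\frac{4\pi}3r^3$ for $r>\frac12$. We write $\langle\mu,\nu\rangle$ and
$\|\mu\|$ for the $L^2(dB)$ inner product and norm of the functions
$B\mapsto\mu(B)$ and $B\mapsto\nu(B)$, allowing the value $+\infty$.

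\begin{lemma}\label{balls}
For $x,y\in\R^3$ and finite nonnegative measures $\mu,\nu$ on $\R^3$,
\begin{equation}\label{FL}
 \frac1{|x-y|}=\int 1_B(x)1_B(y)\,dB,\qquad
 \iint\frac{d\mu(x)\,d\nu(y)}{|x-y|}=\langle\mu,\nu\rangle .
\end{equation}
Moreover, $\|\mu-\nu\|=0$ only if $\mu=\nu$.
\end{lemma}
{\bf Proof} Let $s=|x-y|>0$. The centres of the balls of radius $r$ containing $x$
and $y$ form the set $B(x,r)\cap B(y,r)$, of volume $s^3a(r/s)$, and
$\kappa\int_0^\infty s^3a(r/s)r^{-5}dr=1/s$. For $x=y$ both sides of the first
identity are infinite. The second identity follows by Tonelli's theorem.

If $\|\mu-\nu\|=0$, then for almost every $r$ we have $\mu(B(c,r))=\nu(B(c,r))$ for
almost every $c$. Integrating in $c$ against $f\in C_0(\R^3)$ gives
$\mu(f_r)=\nu(f_r)$, where $f_r(x)$ is the mean of $f$ over $B(x,r)$. Letting
$r\to0$ gives $\mu(f)=\nu(f)$. \qed

Let $\sigma_{c,r}$ be the uniform probability measure on the sphere $|x-c|=r$.
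Newton's theorem states that
\begin{equation}\label{newton}
 \int\frac{d\sigma_{c,r}(y)}{|x-y|}=\frac1{\max\{r,|x-c|\}},
 \qquad\text{so that}\qquad \|\sigma_{c,r}\|^2=\frac1r .
\end{equation}
Hence $\rho=\sum_\alpha z_\alpha\sigma_{R_\alpha,d}$ has finite norm, and its
potential equals $u$ on $K$, whether or not the cores overlap. Thus
$\mu(u)=\langle\mu,\rho\rangle$ for $\mu\in\M$, and
\begin{equation}\label{square}
 I(\mu)=-\mu(u)+\tfrac12\|\mu\|^2=\tfrac12\|\mu-\rho\|^2-\tfrac12\|\rho\|^2
 \qquad\text{if }\mu(K)\le\lambda .
\end{equation}

\begin{proposition}\label{limitprop}
a) $I$ has at most one minimizer.

b) If the cores are disjoint and $\lambda\ge1$, then $\rho$ is the minimizer, and
$I(\rho)$ is the limit in Theorem \ref{screen}c).
\end{proposition}
{\bf Proof} a) Two minimizers $\mu,\nu$ have energy at most $I(0)=0$, hence finite
norm and mass at most $\lambda$. By (\ref{square}) and the parallelogram law,
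$$
 I\bigl(\tfrac12(\mu+\nu)\bigr)=\min I-\tfrac18\|\mu-\nu\|^2 .
$$
So $\|\mu-\nu\|=0$, and $\mu=\nu$.

b) Now $\rho$ lies in $\M$ and has mass $1\le\lambda$. By (\ref{square}) it
minimizes $I$, with $I(\rho)=-\frac12\|\rho\|^2$. To evaluate this, note that by
(\ref{newton}) the product $\langle\sigma_{R_\alpha,d},\sigma_{R_\beta,d}\rangle$
equals $1/d$ for $\alpha=\beta$ and $1/|R_\alpha-R_\beta|$ for $\alpha\ne\beta$. \qed

\section{Convergence of minimizers and screening}
We need two standard facts about weak* convergence. Since $C_0(K)$ is separable,
every sequence in $\M$ of bounded mass has a convergent subsequence. And if
$\mu_j\wto\mu$ in $\M$, then
\begin{equation}\label{open}
 \mu(U)\le\liminf\mu_j(U)\qquad\text{for every open }U\subseteq\R^3,
\end{equation}
because $\mu(U)$ is the supremum of $\mu(f)$ over $f\in C_0(K)$ with $0\le f\le1_U$.

\medskip\noindent
{\bf Proof of Theorem \ref{main}} Let $\mu_j=\mu_{X^j}$, so that
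$\Vt(\mu_j)=\inf\Vt+o(1)$. Comparison with the sequences in Theorem \ref{gamma}(ii)
gives $\limsup\Vt(\mu_j)\le\inf I$. The masses $N/Z$ are bounded, so every
subsequence of $(\mu_j)$ has a further subsequence converging to some $\mu\in\M$.
Along it, Theorem \ref{gamma}(i) gives
$$
 I(\mu)\le\liminf\Vt(\mu_j)\le\limsup\Vt(\mu_j)\le\inf I .
$$
Thus $\mu$ is a minimizer, and the energies converge to $I(\mu)$. By Proposition
\ref{limitprop}a) the limit does not depend on the subsequence, so the whole
sequence converges. \qed

\begin{lemma}\label{absorb}
All points of a minimizer $X$ of $V$ lie on $S=\bigcup_\alpha S_\alpha$.
\end{lemma}
{\bf Proof} The points of $X$ are distinct. As a function of $x_i$ alone, $V$ is
harmonic on the connected set obtained from $\R^3$ by removing the nuclei and the
other electrons. If $x_i\notin S$, then $x_i$ is interior to $K$ and is a local
minimum of this function. By the minimum principle and analyticity the function is
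constant. But it tends to $-\infty$ at $R_1$. \qed

\noindent
{\bf Proof of Theorem \ref{screen}} Here $\lambda=1$. Theorem \ref{main} and
Proposition \ref{limitprop}b) give c), and show that $\mu_j=\mu_{X^j}\wto\rho$. By
Lemma \ref{absorb}, $\mu_j$ and $\rho$ are probability measures on $S$. Let
$A^\circ$ and $\bar A$ be the interior and closure of $A$ in $S$. Applying
(\ref{open}) to the relatively open sets $A^\circ$ and $S\setminus\bar A$ yields
$$
 \rho(A^\circ)\le\liminf\mu_j(A)\le\limsup\mu_j(A)\le\rho(\bar A).
$$
Since $S_\alpha$ is open and closed in $S$, both ends equal
$z_\alpha\area(A)/\area(S_\alpha)$. This is b), and a) is the case $A=S_\alpha$. \qed

\section{Gamma-convergence of the particle energy}
It remains to prove Theorem \ref{gamma}. For $X\in K^N$ write
$$
 \Vt(\mu_X)=-\mu_X(u_j)+\tfrac12W(X),\qquad
 W(X)=\frac1{Z^2}\sum_{i\ne k}\frac1{|x_i-x_k|},
$$
where $u_j$ is $u$ with $z_\alpha$ replaced by $Z_\alpha/Z$. As $u\in C_0(K)$,
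$u_j\to u$ uniformly on $K$, and the masses $N/Z$ are bounded,
$\mu_{X^j}\wto\mu$ implies $\mu_{X^j}(u_j)\to\mu(u)$. So we only have to compare
$W$ with $\|\mu\|^2$.

\subsection{The lower bound: counting pairs}
We may assume that the lower limit in (i) is not $+\infty$ and, after passing to a
subsequence which realizes it, that $\mu_j=\mu_{X^j}$ for all $j$. Taking $U=\R^3$
in (\ref{open}) shows that $\mu(K)\le\lambda$. A ball containing $n$ particles
contains $n(n-1)$ ordered pairs of them, so by (\ref{FL})
$$
 W(X^j)=\int\mu_j(B)\Bigl(\mu_j(B)-\frac1Z\Bigr)\,dB .
$$
The integrand is nonnegative, because $Z\mu_j(B)$ is an integer. For each $B$ its
lower limit is at least $\mu(B)^2$, by (\ref{open}). Fatou's lemma gives
$\liminf W(X^j)\ge\|\mu\|^2$, which proves (i). \qed

\subsection{The upper bound: one average}\label{upper}
If $I(\mu)=+\infty$, then $\mu_j=\mu$ will do, by (i). So let $\|\mu\|<\infty$ and
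$\mu(K)\le\lambda$. Take radii $r_j\to\infty$ such that the spheres $|x|=r_j$ lie
in $K$, and define probability measures $p_j$ on $K$ by
$$
 \lambda p_j=\mu+(\lambda-\mu(K))\,\sigma_{0,r_j}.
$$
Then $\lambda p_j\wto\mu$, and $\|\lambda p_j-\mu\|\to0$ by (\ref{newton}). Choose
a dense sequence $(f_\ell)$ in the unit ball of $C_0(K)$ and set
$$
 D(X)=\sum_{\ell=1}^\infty2^{-\ell}
 \Bigl(\frac1N\sum_{i=1}^Nf_\ell(x_i)-p_j(f_\ell)\Bigr)^2 .
$$
If $x_1,\dots,x_N$ are independent with law $p_j$, then
$$
 \E W=\frac{N(N-1)}{Z^2}\,\|p_j\|^2\to\|\mu\|^2,\qquad \E D\le\frac1N,
$$
the inequality holding because each $f_\ell(x_i)$ has variance at most one. An
integrable function is somewhere no larger than its mean, so there is
$X^j\in K^N$ with
$$
 W(X^j)+\sqrt N\,D(X^j)\le\E W+\frac1{\sqrt N}=\|\mu\|^2+o(1).
$$
Both terms on the left are nonnegative. Hence $\limsup W(X^j)\le\|\mu\|^2$ and
$D(X^j)\to0$. The latter gives, for each $\ell$,
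$$
 \mu_{X^j}(f_\ell)=\frac NZ\bigl(p_j(f_\ell)+o(1)\bigr)\to\mu(f_\ell),
$$
and so $\mu_{X^j}\wto\mu$, the masses being bounded. Therefore
$\limsup\Vt(\mu_{X^j})\le I(\mu)$. Together with (i), this proves (ii) and
completes the proof of Theorem \ref{gamma}. \qed

\end{document}
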